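\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bz}{\mathbf z}
\newcommand{\bH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ar}[1]{\xrightarrow{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem*{rem}{Remark}

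\title{An asymptotic formula for Hofstadter's $ab-1$ sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the set generated from $2$ and $3$ by the operation $ab-1$ on distinct elements. Korsky recently showed that $A$ has positive lower density. We prove that its counting function is
$\frac23x-\kappa_1x/\sqrt{\log x}-\kappa_2x/\log x+O(x/(\log x)^{1+\delta})$
with $\kappa_1,\kappa_2,\delta>0$, and we identify the missing integers responsible for each term. We also show that $A$ contains almost all primes congruent to $2$ modulo $3$. The proof combines infinite partitions of an interval by similarities with an upper bound sieve.
\end{abstract}

\section{Introduction}

Sets of integers produced by repeating a simple arithmetic operation have been studied since the work of Klarner and Rado \cite{KR}. For example, Erd\H os showed that an orbit of finitely many affine maps has density zero if the reciprocals of the slopes sum to less than one (see \cite{KR,ST}). Kalmynin \cite{Kal} recently reached the same conclusion for Klarner's borderline maps $2x$, $3x+2$, $6x+3$. Here we study an example in which the integers produced are themselves used as slopes.

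Some terminology will be useful. An integer is \emph{admissible} if it is not congruent to $1$ modulo $3$. For a finite set of primes $S$, a positive rational is \emph{$S$-smooth} if it is a product of integer powers of primes in $S$, and \emph{smooth} refers to $S_0=\{2,3,5,7\}$. We write $P^+(n)$ for the largest prime factor of $n$, and $\omega(n)$ for the number of its distinct prime factors.

\subsection{The original problem of Hofstadter}

\begin{defn}[Hofstadter's set]
Let $A$ be the smallest set of positive integers which contains $2$ and $3$, and contains $ab-1$ whenever it contains $a$ and $b\ne a$.
\end{defn}

\begin{exam}
The first elements of $A$ are
\[2,\ 3,\ 5,\ 9,\ 14,\ 17,\ 26,\ 27,\ 33,\ 41,\ 44,\ 50,\ 51,\ 53.\]
\end{exam}

Erd\H os \cite{Er}, crediting Hofstadter, asked whether $A$ has positive density. In \cite{EG} and \cite[E31]{Guy} the question is whether almost all integers occur. As recorded in \cite{Bloom}, this cannot hold literally, since by induction every element of $A$ is admissible. The best result in the literature is the following \cite{Kor}.

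\begin{thm*}[Korsky]
There is $c>0$ such that $|A\cap[1,x]|\ge cx$ for all large $x$.
\end{thm*}

This leaves the problem of determining which admissible integers are missing from $A$, and how many there are. We denote the set of missing admissible positive integers by $\cM$.

\subsection{Two further obstructions}

Say that a positive integer \emph{splits} if it is a product of two admissible positive integers. If $n\in A$ and $n>3$, then $n+1$ splits. For admissible $n$, one checks directly that $n+1$ fails to split exactly when it has the form $M$ or $3M$, where all prime factors of $M$ are $1$ modulo $3$.

\begin{exam}
The integers $6=7-1$, $20=3\cdot7-1$ and $90=7\cdot13-1$ lie in $\cM$ for this reason.
\end{exam}

The second obstruction depends on $A$ itself.

\begin{defn}[$\cD_j(K)$, $\cK_j$]
For $j\in\{1,2\}$ and $K\ge1$, let $\cD_j(K)$ be the set of positive divisors $a$ of $K$ for which $a$ and $jK/a$ are both admissible. Let $\cK_j$ be the set of $K$ for which $\cD_j(K)$ is non-empty and disjoint from $A$.
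\end{defn}

Let $P>3$ be a prime with $P\equiv j\pmod 3$. In any factorisation of $KP$ into two factors, one factor is a multiple of $P$ and the other divides $K$. So $KP$ splits if and only if $\cD_j(K)\neq\emptyset$, and $KP-1\in\cM$ whenever $K\in\cK_j$.

\begin{exam}
Since $11\notin A$, we have $11\in\cK_2$. Hence $11P-1\in\cM$ for every prime $P>3$ with $P\equiv2\pmod3$, although $11P$ splits.
\end{exam}

\subsection{The asymptotic formula}

Our main result counts the elements of $A$ precisely enough to see both obstructions.

\begin{thm}
There is $\delta>0$ such that
\[
|A\cap[1,x]|=\frac23\,x-\kappa_1\frac{x}{\sqrt{\log x}}-\kappa_2\frac{x}{\log x}+O\Big(\frac{x}{(\log x)^{1+\delta}}\Big),
\]
where
\[
\kappa_1=\frac{4\sqrt2}{3^{9/4}}\prod_{p\equiv2\ (3)}\Big(1-\frac1{p^2}\Big)^{1/2}\approx0.4016,
\qquad
\kappa_2=\frac12\sum_{j=1}^2\sum_{K\in\cK_j}\frac1K\in(0,\infty).
\]
\end{thm}

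In particular, $A$ has natural density $2/3$, and $|\cM\cap[1,x]|\sim\kappa_1x/\sqrt{\log x}$. The proof also gives a test for membership, and applies to the primes.

\begin{thm}
There is $\delta>0$ such that each of the following holds with $O(x/(\log x)^{1+\delta})$ exceptions up to $x$.
\begin{enumerate}
\item A positive integer $n$ lies in $A$ if and only if $n+1=ab$, where $a\in A$ and $b$ is an admissible multiple of $P^+(n+1)$.
\item A prime $p\equiv2\pmod3$ lies in $A$.
\end{enumerate}
\end{thm}

The paper is arranged as follows. In section 2 we build infinite partitions of an interval from the inverses of the maps $x\mapsto ax-1$. In section 3 we use them to show that $A$ essentially contains a set of positive density defined by congruences. In section 4 we deduce a sieve estimate for $\cM$, and in section 5 we prove the two theorems.

Our starting point is the treatment of Kakutani's splitting procedure by Pollicott and Sewell \cite{PS}. They describe a countable partition by similarities with ratios $\alpha_i$, and regard the ratios as the step probabilities of a renewal process. Under the condition $\sum\alpha_i^{1-\eps}<\infty$ they obtain error terms by packing the resulting intervals into an arbitrary one. Lemmas 1 and 4 adapt these ideas. From Korsky \cite{Kor} we take the use of inverse branches for this problem, and the idea of switching between several partitions to control the exponents of $2,3,5,7$ in the slope. He does this with finite Markov partitions; we do not use his computations or his theorem. Inverse branches also appear in \cite{KT}, while profinite integers and orbits of rational points are used for Klarner's problem in \cite{Kal}.

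\section{Similarities and infinite partitions}

For $a\in A$, put $f_a(x)=ax-1$ and $T_a=f_a^{-1}$. We begin with the seven smooth multipliers
\[\cI=\{2,3,5,9,14,27,50\}\subset A\]
and the interval $J=(\frac1{49},1)$. The images $T_a(J)$, $a\in\cI$, are
\[
(\tfrac{25}{49},1),\ (\tfrac{50}{147},\tfrac23),\ (\tfrac{10}{49},\tfrac25),\ (\tfrac{50}{441},\tfrac29),\ (\tfrac{25}{343},\tfrac17),\ (\tfrac{50}{1323},\tfrac2{27}),\ (\tfrac1{49},\tfrac1{25}).
\]
Consecutive ones overlap, so their union is $J$. We write $\|U\|$ for the length of an interval $U$.

\begin{defn}[$T_\bv$, $f_\bv$, $q_\bv$, $\alpha_\bv$, $J_\bv$]
For a word $\bv=(a_1,\dots,a_k)$ in $\cI$, let
\[
T_\bv=T_{a_1}\circ\dots\circ T_{a_k},\quad f_\bv=T_\bv^{-1},\quad q_\bv=a_1\cdots a_k,\quad \alpha_\bv=1/q_\bv,\quad J_\bv=T_\bv(J).
\]
Concatenation is denoted by $\ast$, so that $J_{\bv\ast\bw}=T_\bv(J_\bw)\subset J_\bv$.
\end{defn}

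The map $f_\bv$ has integer coefficients and slope $q_\bv$. Since every multiplier is at most $50$,
\begin{equation}\label{closed}
n\in A,\ n>50\quad\Longrightarrow\quad f_\bv(n)\in A,\ f_\bv(n)>50.
\end{equation}

\begin{defn}[Exponent vector]
For a smooth rational $d$, let $\be(d)\in\ZZ^4$ be its vector of exponents at $2,3,5,7$, and put $\be(\bv)=\be(q_\bv)$. On $\RR^4$ we use the functional $\lambda(\bz)=\sum_\ell z_\ell\log\ell$ and the norm $|\bz|=\sum_\ell|z_\ell|\log\ell$. They agree on the non-negative orthant.
\end{defn}

Fix $\eps=1/100$. The first lemma replaces our finite overlapping cover by infinite disjoint ones.

\begin{lem}
Every interval $U\subset J$ is, up to a null set, a disjoint union of intervals $J_\bv\subset U$, indexed by a set $V$ of non-empty words with
\[\sum_{\bv\in V}\alpha_\bv^{1-\eps}\ll\|U\|^{1-\eps}.\]
\end{lem}

\begin{proof}[Proof of Lemma 1]
If a point lies in $J_\bv$, it lies in $J_{\bv\ast a}$ for some $a\in\cI$. Apply this repeatedly to the midpoint of $U$, and stop as soon as $\|J_\bv\|\le\|U\|/2$. Then $J_\bv\subset U$ and $\|J_\bv\|>\|U\|/100$. Remove $J_\bv$ and repeat in the two remaining intervals. After $n$ rounds there remain at most $2^n$ intervals, of total length at most $0.99^n\|U\|$. By H\"older's inequality, the next round contributes
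\[O\big(2^{n\eps}(0.99^n\|U\|)^{1-\eps}\big)\]
to the sum. This is summable because $2^\eps\,0.99^{1-\eps}<1$.
\end{proof}

\begin{defn}[Partition, drift]
A \emph{partition} is a set $V$ of non-empty words such that the $J_\bv$, $\bv\in V$, are disjoint and cover $J$ up to a null set, and $\sum_V\alpha_\bv^{1-\eps}<\infty$. Thus $\sum_V\alpha_\bv=1$. The \emph{drift} of $V$ is
\[\bH(V)=\sum_{\bv\in V}\alpha_\bv\,\be(\bv)\in\RR^4.\]
\end{defn}

The norm of the drift is the entropy $-\sum\alpha_\bv\log\alpha_\bv$, which governs the renewal process in \cite{PS}. We need to control its direction too. For this we use a point which is periodic in many ways.

\begin{lem}
Let $y_0=13/23$.
\begin{enumerate}
\item There are words $\bw_1,\dots,\bw_4$ with $f_{\bw_j}(y_0)=y_0$ whose slopes form a basis of the multiplicative group of smooth rationals congruent to $1$ modulo $23$.
\item For each $1\le k\le22$ there is a word $\bv$ with $f_\bv(k/23)=y_0$.
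\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma 2]
Write $k\ar{a}k'$ when $k'=ak-23$, that is, $f_a(k/23)=k'/23$. The four words label the loops
\begin{align*}
&13\ar23\ar94\ar913,\\
&13\ar23\ar{14}19\ar215\ar27\ar512\ar313,\\
&13\ar23\ar{14}19\ar215\ar322\ar221\ar219\ar215\ar27\ar512\ar313,\\
&13\ar316\ar29\ar522\ar221\ar219\ar215\ar27\ar512\ar313.
\end{align*}
Their slopes $162$, $1680$, $40320$, $7200$ are all $1$ modulo $23$. The exponent vectors
\[(1,4,0,0),\quad(4,1,1,1),\quad(7,2,1,1),\quad(5,2,2,0)\]
have determinant $\pm22$. Since $5$ is a primitive root modulo $23$, the group in question has index $22$ among all smooth rationals. This proves the first part. The remaining values of $k$ lead into the loops:
\begin{gather*}
1\ar{27}4,\qquad 2\ar{14}5\ar922,\qquad 6\ar57,\qquad 14\ar319,\qquad 18\ar213,\\
8\ar517\ar211\ar310\ar37,\qquad 20\ar217.\qedhere
\end{gather*}
\end{proof}

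\begin{lem}
There are partitions $V_1,\dots,V_4$ whose drifts are linearly independent.
\end{lem}

\begin{proof}[Proof of Lemma 3]
The vectors $\bg_j=\be(\bw_j)/|\be(\bw_j)|$ are linearly independent. Let $L$ be large; implied constants will not depend on it. Let $\bu_j$ be the shortest power of $\bw_j$ with slope at least $e^L$, so that $\be(\bu_j)=L\bg_j+O(1)$. The intervals
\[J_{\bu_j}=y_0+\alpha_{\bu_j}(J-y_0)\]
are nested and have lengths $\asymp e^{-L}$. Let $U$ be the smallest, and put $\sigma=\|U\|/\|J\|$.

Apply Lemma 1 to the components of $J\setminus U$, obtaining a set of words $V_0$. Apply it also to $f_{\bu_j}(U)\subset J$, obtaining $V_j'$. Then
\[V_j=V_0\cup\{\bu_j\ast\bv:\bv\in V_j'\}\]
is a partition. We have $\sum_{V_j'}\alpha_{\bu_j}\alpha_\bv=\sigma\asymp\alpha_{\bu_j}$ and $\sum_{V_j'}\alpha_\bv|\be(\bv)|\ll1$. Therefore
\[\bH_j:=\bH(V_j)=\sum_{\bv\in V_0}\alpha_\bv\be(\bv)+\sigma\big(L\bg_j+O(1)\big).\]
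Subtracting the first column from the others gives
\[
\frac{\det(\bH_1,\dots,\bH_4)}{|\bH_1|(\sigma L)^3}
=\det\Big(\frac{\bH_1}{|\bH_1|},\,\bg_2-\bg_1,\,\bg_3-\bg_1,\,\bg_4-\bg_1\Big)+O(1/L).
\]
The last three columns span $\ker\lambda$, and $\lambda(\bH_1/|\bH_1|)=1=\lambda(\bg_1)$. So the determinant on the right equals $\det(\bg_1,\dots,\bg_4)\ne0$, and any large $L$ will do.
\end{proof}

Fix these partitions, and let $\cC$ be the open cone of positive combinations of their drifts. Its elements have positive coordinates.

\begin{lem}
For each $\theta>0$ there is $c>0$ with the following property. For every $\bz\in\cC$ there is a set $V$ of words, with the $J_\bv$ disjoint, such that
\[
|\be(\bv)-\bz|\le\theta|\bz|\quad(\bv\in V),\qquad \sum_{\bv\in V}\alpha_\bv\ge1-O(e^{-c|\bz|}).
\]
\end{lem}

\begin{proof}[Proof of Lemma 4]
We may assume that $|\bz|$ is large. Write $\bz=\sum t_j\bH_j$, and consider all concatenations of $\lfloor t_1\rfloor$ words from $V_1$, then $\lfloor t_2\rfloor$ words from $V_2$, and so on. Their intervals are disjoint, and the weights $\alpha_\bv$ form a product probability measure. Under this measure, $\be(\bv)$ is a sum of $\asymp|\bz|$ independent vectors, and has mean $\bz+O(1)$. Each summand has one of four fixed distributions, and these have an exponential moment:
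\[\sum_{\bv\in V_j}\alpha_\bv e^{\eps|\be(\bv)|}=\sum_{\bv\in V_j}\alpha_\bv^{1-\eps}<\infty.\]
Chernoff's bound in each coordinate shows that $|\be(\bv)-\bz|>\theta|\bz|$ has probability $O(e^{-c|\bz|})$. Let $V$ consist of the other concatenations.
\end{proof}

\section{A subset of $A$ defined by congruences}

We now try to reach a given large integer $N$ through approximations $\lceil N/d\rceil\in A$, with $d$ smooth and decreasing. The previous lemma will bring $d$ down to bounded size. A separate argument will then merge the finitely many possible outcomes.

\subsection{Descent along the cone}

Fix $\bg\in\cC$ with $|\bg|=1$, and $\theta\in(0,\frac1{10})$ such that the closed ball of radius $2\theta$ about $\bg$ lies in $\cC$.

\begin{defn}[Central, holds]
A smooth integer $d>1$ is \emph{central} if $|\be(d)-\bg\log d|\le\theta\log d$. Put $y(N,d)=\lceil N/d\rceil-N/d$. We say that $d$ \emph{holds} $N$ if
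\[y(N,d)\in J,\qquad \lceil N/d\rceil\in A,\qquad\lceil N/d\rceil>50.\]
\end{defn}

Suppose that $d$ holds $N$, that $y=y(N,d)\in J_\bv$, and that $d'=d/q_\bv$ is an integer. Then
\[f_\bv(\lceil N/d\rceil)=N/d'+f_\bv(y),\qquad f_\bv(y)\in J\subset(0,1).\]
The left side is an integer, so it equals $\lceil N/d'\rceil$. By \eqref{closed}, $d'$ also holds $N$.

\begin{lem}
\begin{enumerate}
\item Every large $N$ is held by some central $d\le N$.
\item There are $\eta\in(0,\frac12]$ and, for each central $d$, a set $E_d\subset\ZZ/d\ZZ$ with $|E_d|\ll d^{1-2\eta}$, such that the following is true. If $d$ holds $N$ and $N\bmod d\notin E_d$, then some central $d'\le d^{2/3}$ holds $N$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma 5]
The smooth rationals are dense in $(0,\infty)$. So there is a finite set of them such that every point of $[1,210]$, multiplied by one of its members, lands in $51-J$. Define $d_0$ by rounding down the coordinates of $\bg\log N$ to get $\be(d_0)$. Then $N/d_0\in[1,210]$. Hence there is a smooth $d$ with $N/d\in51-J$ and $\be(d)=\bg\log N+O(1)$. For large $N$ this is a central integer, and it holds $N$ because $51\in A$.

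For the second part, put $\bz=\be(d)-\frac12\bg\log d$. Then $\bz\in\cC$ and $|\bz|=\frac12\log d$. Let $V$ be given by Lemma 4, with $\theta/4$ in place of $\theta$. For $\bv\in V$ and $d'=d/q_\bv$, we have
\[\be(d')=\tfrac12(\bg+\mathbf r)\log d,\qquad|\mathbf r|\le\theta/4.\]
This vector lies in $\cC$, so $d'$ is an integer. Also $\log d'=\frac12(1+\lambda(\mathbf r))\log d$, so $d^{1/3}\le d'\le d^{2/3}$. Finally
\[|\be(d')-\bg\log d'|\le\tfrac14\theta\log d\le\theta\log d',\]
so $d'$ is central.

Let $E_d$ consist of the residues $N$ for which $y(N,d)\in J\setminus\bigcup_VJ_\bv$. By the observation before the lemma, it remains to bound $|E_d|$. As $N$ runs through the residues, $y(N,d)$ runs through the multiples of $1/d$ in $[0,1)$. An interval $U\subset J$ contains $d\|U\|+O(1)$ of them. Since $q_\bv\le d^{2/3}$ and $\sum_V\alpha_\bv\le1$, we have $|V|\le d^{2/3}$. Thus $|E_d|\ll d^{1-c/2}+d^{2/3}$.
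\end{proof}

\subsection{Synchronisation}

We first show that powers of $3$ can be cleared from certain denominators without leaving $J$.

\begin{lem}
Let $y\in J$ be a rational with denominator divisible by $23$. For every $k$ there is a word $\bv$ with $y\in J_\bv$ and $3^k\mid q_\bv$.
\end{lem}

\begin{proof}[Proof of Lemma 6]
Call $f_\bv(y)$ \emph{reachable} if $y\in J_\bv$. Reachable points again have denominator divisible by $23$, so it is enough to treat $k=1$. If that case fails, no reachable point lies in $J_3\cup J_9\cup J_{27}$. All reachable points then lie in the union of
\begin{gather*}
X_1=[\tfrac23,1)\subset J_2,\qquad X_2=[\tfrac29,\tfrac{50}{147}]\subset J_5,\\
X_3=[\tfrac2{27},\tfrac{50}{441}]\subset J_{14},\qquad X_4=(\tfrac1{49},\tfrac{50}{1323}]\subset J_{50}.
\end{gather*}
On these we apply $f_2,f_5,f_{14},f_{50}$ respectively. The fixed points $1,\frac14,\frac1{13},\frac1{49}$ are repelling and are not reachable. So an orbit which enters $X_i$ eventually leaves it. We exclude the four intervals in turn.
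\begin{itemize}
\item An orbit leaving $X_1$ lands in $[\frac13,\frac23)$, and hence in $[\frac13,\frac{50}{147}]$. The map $f_2\circ f_5:x\mapsto10x-3$ sends this interval into $[\frac13,\frac23)$. So the orbit returns to it every two steps. This forces the point to be $\frac13$, which is not reachable.
\item An orbit leaving $X_2$ must now land in $[\frac19,\frac{50}{441}]$. But $f_{14}$ maps this interval into $J_3$.
\item An orbit leaving $X_3$ must now land in $[\frac1{27},\frac{50}{1323}]$. But $f_{50}$ maps this interval into $X_1$.
\item An orbit leaving $X_4$ must land in one of the three excluded intervals.
\end{itemize}
This is a contradiction, since $y$ itself is reachable.
\end{proof}

The next lemma plays the part of a synchronising word in a finite automaton.

\begin{lem}
Let $\psi_1,\dots,\psi_r$ be affine maps with smooth rational slopes and $\psi_i(0)\in J\cap\ZZ[1/210]$. Then there are words $\bv_i$ for which the maps $f_{\bv_i}\circ\psi_i$ are all equal and have integer coefficients.
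\end{lem}

\begin{proof}[Proof of Lemma 7]
We repeatedly replace the $\psi_i$ by maps of the form $f_\bv\circ\psi_i$. Choose an open interval $I$ which all the $\psi_i$ map into $J$. Treat $i=1,\dots,r$ in turn, as follows. By Lemma 1, $\psi_i(I)$ contains some $J_\bv$. Append copies of $(2,3,5,14)$ to $\bv$ until $f_\bv\circ\psi_i$ has integer coefficients. Shrink $I$ to $\psi_i^{-1}(J_\bv)$, and then replace $\psi_i$ by $f_\bv\circ\psi_i$. At the end, every $\psi_i$ has integer coefficients and maps $I$ into $J$.

Choose $\xi\in I$ of the form $t/(23\cdot3^k)$ with $23\nmid t$. The denominator of $\psi_i(\xi)$ divides $23\cdot3^k$ and is divisible by $23$. By Lemma 6, we can make a replacement after which $\psi_i(\xi)\in J$ has denominator exactly $23$. By Lemma 2, a further replacement gives $\psi_i(\xi)=y_0$ for all $i$.

Let $s_i$ now be the slope of $\psi_i$. Then $(s_i-s_1)\xi\in\ZZ$, so $s_i\equiv s_1\pmod{23}$. By Lemma 2,
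\[s_i/s_1=\prod_{j=1}^4q_{\bw_j}^{\,n_{ij}}\qquad\text{for some }n_{ij}\in\ZZ.\]
Take $n\ge\max n_{ij}$, and compose $\psi_i$ with $n-n_{ij}$ copies of $f_{\bw_j}$ for each $j$. The resulting maps have the same slope and the same value at $\xi$, so they coincide.
\end{proof}

\subsection{Models}

For a finite set of primes $S$, let $\ZZ_S=\prod_{\ell\in S}\ZZ_\ell$, with Haar probability measure $\mu$. Let $\Lambda_Z\le Z^4$ be the least common multiple of the smooth integers up to $Z$.

\begin{defn}[Model, level, $F^{(Z)}$]
Let $S\supset S_0$. Given a compact $F\subset\ZZ_S$ and an $S$-smooth integer $m$, let $F^{(Z)}$ be the set of positive integers congruent modulo $m\Lambda_Z$ to an element of $F$. We call $F$ a \emph{model}, of \emph{level} $m$, if $\mu(F)>0$ and
\[\big|(F^{(Z)}\setminus A)\cap[1,x]\big|\ll1+xZ^{-\eta}\qquad\text{for all }x,Z\ge1.\]
\end{defn}

For a model, partial summation gives
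\begin{equation}\label{logsum}
\sum_{\substack{x_1<n\le x_2\\ n\in F^{(Z)}\setminus A}}\frac1n\ll\frac1{x_1}+Z^{-\eta}\log x_2\qquad(2\le x_1\le x_2).
\end{equation}
We may replace the level by an $S$-smooth multiple, and $F$ by a compact subset of positive measure. We may also enlarge $S$, putting no condition on the new coordinates. If $a\in A$ is $S$-smooth, then $f_a(F)$ is a model of level $am$. Indeed, each element of $f_a(F)^{(Z)}$ is $f_a(n)$ with $n\in F^{(Z)}$, and it lies in $A$ if $n\in A\setminus\{a\}$.

\begin{prop}
There is a model in $\ZZ_{S_0}$.
\end{prop}

\begin{proof}[Proof of Proposition 1]
The sum of $d^{-\eta}$ over smooth integers converges. So, summing over central $d$,
\begin{equation}\label{tail}
\sum_{d\ge Z}|E_d|/d\ll Z^{-\eta}.
\end{equation}
Fix $D$ with $\sum_{d\ge D}|E_d|/d<1$. There are finitely many maps
\[\psi_{d,y}(\xi)=y+\xi/d,\qquad d<D\text{ central},\quad y\in J\cap d^{-1}\ZZ.\]
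By Lemma 7, each of them can be composed with some $f_\bv$ to give one and the same map $\xi\mapsto u\xi+u_0$. Here $u$ is a smooth integer and $u_0\in\ZZ$.

Suppose that $N$ is large, and that $N\bmod d\notin E_d$ for all central $d\in[D,N]$. By Lemma 5, some central $d<D$ holds $N$. With $y=y(N,d)$, this says that $\psi_{d,y}(N)=\lceil N/d\rceil$ lies in $A$ and exceeds $50$. By \eqref{closed}, $uN+u_0\in A$.

Now let
\[F=\{uN+u_0:\ N\in\ZZ_{S_0},\ N\bmod d\notin E_d\text{ for all central }d\ge D\},\]
with level $u$. This set is compact and has positive measure. An element $n\le x$ of $F^{(Z)}$ has the form $uN+u_0$, where $N\ll x$ is an integer avoiding $E_d$ for $D\le d\le Z$. If $n\notin A$, then either $N$ is bounded, or $N\bmod d\in E_d$ for some central $d$ with $Z<d\le N$. By \eqref{tail}, there are $O(1+xZ^{-\eta})$ such $N$.
\end{proof}

We have no control over where this model lies. However, it can be moved without being shrunk, by using multipliers which are units in $\ZZ_S$.

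\begin{lem}
Let $S\supset S_0$, and let $E\subset\ZZ_S$ be a compact set of positive measure, none of whose elements is $1$ modulo $3$. Then there are a finite set of primes $S'$, disjoint from $S$, and a model $F\times F'\subset\ZZ_S\times\ZZ_{S'}$ with $F\subset E$ and $F'\subset\ZZ_{S'}^\times$.
\end{lem}

\begin{proof}[Proof of Lemma 8]
We write composition as a product. Let $h$ be the product of the primes in $S$ other than $2$ and $3$. The maps $f_2,f_3$ permute $\ZZ/h\ZZ$, and $f_2f_3(x)=f_3f_2(x)+1$. So the semigroup they generate acts transitively, and $A$ has an element exceeding $50$ in every class modulo $h$. We may therefore choose such elements $z,z'$ for which
\[a=f_2f_2f_3f_2f_3(z)=72z-43,\qquad b=f_3f_3f_2f_3f_2(z')=108z'-85\]
are congruent to $2$ and $1$ modulo $h$, respectively. Then $a,b\in A$ are units in $\ZZ_S$. As $a-b\equiv6\pmod{36}$, we also have $(a-b)\ZZ_S=6\ZZ_S$.

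Let $\Gamma$ be the closure of the semigroup generated by $f_a,f_b$ in the profinite group of invertible affine maps of $\ZZ_S$. A closed subsemigroup of a compact group is a group. Since $f_bf_a(x)=f_af_b(x)+(a-b)$, this group contains all translations by $6\ZZ_S$.

The maps $6x-4$, $6x-3$, $12x-7$ and $60x-36$ are compositions of $f_2,f_3,f_5$. Applying them to the model of Proposition 1 gives a model inside each of the classes $2,3,5,0$ modulo $6$. Choose one, $F_1\subset\ZZ_S$, in a class where $E$ has positive measure. By Fubini's theorem, some translate of $F_1$ by an element of $6\ZZ_S$ meets $E$ in positive measure. The function $\phi\mapsto\mu(\phi(F_1)\cap E)$ is continuous on $\Gamma$. So it is positive at some composition $\phi$ of $f_a$ and $f_b$.

Replace $\phi$ by $f_b^{\,n!}f_a^{\,n!}\phi$ with $n$ large. Both powers tend to the identity in $\Gamma$, so positivity is preserved. Let $S'$ be the set of prime factors of $ab$. For $\ell\in S'$, every value of $\phi$ is now $-1$ modulo $\ell$. This is clear if $\ell\mid b$, and otherwise it holds because $\ell\mid a$ and $f_b^{\,n!}$ is the identity modulo $\ell$. Finally, $\phi(F_1)\times\phi(\ZZ_{S'})$ is a model, and we take $F=\phi(F_1)\cap E$ and $F'=\phi(\ZZ_{S'})$.
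\end{proof}

Apply the lemma to the set of units of $\ZZ_{S_0}$ which are $2$ modulo $3$. This gives a finite set of primes $S\supset S_0$ and a model
\[G\subset\ZZ_S^\times,\qquad\text{all of whose elements are $2$ modulo $3$.}\]
We fix $S$ and $G$ from now on, with a level $m$ divisible by every prime in $S$. We write $\mu^\times$ for Haar probability measure on $\ZZ_S^\times$, and $M_S$ for the $S$-smooth part of an integer $M$.

\section{Sieve estimates}

Throughout this section $Y$ is large and $X=\exp((\log Y)^2)$. Our aim is to show that, outside a very thin set, each condition $ct\in\cM$ on a prime $t$ costs a further power of $\log Y$.

\begin{prop}
There is $\gamma\in(0,1]$ with the following property. For every $B\ge1$ and all large $Y$ there is a set of integers $\cN_Y\subset(Y,X]$ with
\[\sum_{n\in\cN_Y}\frac1n\ll_B(\log Y)^{-B}\]
such that, for all distinct positive integers $c_1,\dots,c_k$ and all $T\ge Y$,
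\begin{multline*}
\big|\{t\in(Y,T]\text{ prime}:\ c_it\le X\text{ and }c_it\in\cM\setminus\cN_Y\text{ for all }i\}\big|\\
\ll_{B,k}\frac{T}{(\log Y)^{1+\gamma k}}.
\end{multline*}
\end{prop}

We use two classical results. The first is the upper bound sieve \cite[Theorem 2.2]{HR}. Suppose that, from $H$ consecutive integers, we remove $\nu(p)\le\min(k+1,p-1)$ residue classes modulo each prime $p\le H^{1/2}$. Then the number of integers remaining is
\begin{equation}\label{sieve}
\ll_kH\exp\Big(-\sum_{p\le H^{1/2}}\frac{\nu(p)}p\Big).
\end{equation}
For the second, let $\cR$ be the set of primes in $(\exp\sqrt{\log Y},\,Y^{1/10}]$. The Siegel--Walfisz theorem \cite[Chapter II.8]{Ten} gives
\begin{equation}\label{SW}
\sum_{\substack{p\in\cR\\p\equiv r\ (L)}}\frac1p=\Big(\frac12+o(1)\Big)\frac{\log\log Y}{\varphi(L)},
\end{equation}
uniformly for $(r,L)=1$ and $L$ at most a fixed power of $\log Y$.

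To show that $n\in A$, we write $n+1=s\rho$ with $s=(n+1)_S$. We then look for a prime $p\mid\rho$ such that $sp$ and $\rho/p$ both lie in $A$.

\begin{defn}[$\cP(s,\rho)$, ample]
Let $C\ge1/\eta$ and $Z=(\log Y)^C$. For an $S$-smooth integer $s$ and $\rho\in\ZZ_S^\times$, let
\[\cP(s,\rho)=\{p\in\cR:\ sp\in A,\ \ \rho/p\in G+m\Lambda_Z\ZZ_S\}.\]
A set $\cS$ of $S$-smooth integers is \emph{ample}, with constant $\gamma\in(0,1]$, if for each $C$ and all $Y$ large in terms of $C$,
\[\sum_{p\in\cP(s,\rho)}\frac1p\ge\gamma\log\log Y\]
whenever $s\in\cS$, $s\le Z$ and $s\rho\not\equiv2\pmod3$.
\end{defn}

\begin{lem}
If $\cS$ is ample with constant $\gamma$, then Proposition 2 holds with this $\gamma$ and with $\cM$ replaced by $\cM_\cS=\{n\in\cM:(n+1)_S\in\cS\}$.
\end{lem}

\begin{proof}[Proof of Lemma 9]
Take $C=(B+4)/\eta$. Let $\cN_Y$ consist of the $n\in(Y,X]$ for which either $(n+1)_S>Z$, or $n+1$ has a divisor $b>\sqrt Y$ in $G^{(Z)}\setminus A$. The sum of $s^{-1/2}$ over $S$-smooth integers converges. Together with \eqref{logsum}, this gives
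\[\sum_{n\in\cN_Y}\frac1n\ll\big(Z^{-1/2}+Y^{-1/2}+Z^{-\eta}\log X\big)\log X\ll(\log Y)^{-B}.\]

Let $n\in\cM_\cS\cap(Y,X]$ lie outside $\cN_Y$, and write $n+1=s\rho$ with $s=(n+1)_S$. Then $s\le Z$ and $s\rho\not\equiv2\pmod3$. We claim that no $p\in\cP(s,\rho)$ divides $n+1$. Otherwise $b=\rho/p$ is an element of $G^{(Z)}$ with $b>\sqrt Y>sp$. As $n\notin\cN_Y$, we get $b\in A$. But then $n=(sp)b-1\in A$, a contradiction.

Let $W$ be $m\Lambda_Z$ times the least common multiple of the $S$-smooth integers up to $Z$. Then $W$ is $S$-smooth and at most a fixed power of $\log Y$. When $s\le Z$, the class of $n$ modulo $W$ determines $s$ and the class of $\rho$ modulo $m\Lambda_Z$. It therefore determines $\cP(s,\rho)$.

Consider a class modulo $W$ which contains one of the primes $t$ being counted. There are sets $\cP_1,\dots,\cP_k\subset\cR$, each with reciprocal sum at least $\gamma\log\log Y$, such that every counted $t$ in this class satisfies
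\begin{align*}
t&\not\equiv0\pmod p&&(p\le Y^{1/10},\ p\notin S),\\
c_it&\not\equiv-1\pmod p&&(p\in\cP_i).
\end{align*}
The excluded residues are distinct unless $p$ divides $\prod_ic_i\prod_{i<j}(c_i-c_j)$. This non-zero integer has absolute value at most $X^{k^2}$, so its prime factors in $\cR$ have reciprocal sum $O_k(1)$. For those primes we keep only the first condition. By \eqref{sieve}, the class contributes $O\big(TW^{-1}(\log Y)^{-1-\gamma k}\big)$. Summing over the classes completes the proof.
\end{proof}

It remains to show that the set of all $S$-smooth integers is ample. We first treat finite sets, with a constant depending on the set.

\begin{lem}
Every finite set of $S$-smooth integers is ample.
\end{lem}

\begin{proof}[Proof of Lemma 10]
It is enough to treat a single $s$. Let $\rho\in\ZZ_S^\times$ satisfy $s\rho\not\equiv2\pmod3$. The set $E=s\rho G^{-1}$ has positive measure, and its elements are congruent to $2s\rho\not\equiv1$ modulo $3$. Let $F\times F'$ be given by Lemma 8. The function
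\[\rho'\longmapsto\mu^\times\{t\in\ZZ_S^\times:\ st\in F,\ \rho'/t\in G\}\]
is a convolution of two indicator functions, so it is continuous. It is positive at $\rho'=\rho$. Moreover $s$ is a unit in $\ZZ_{S'}$, so the condition $st\in F'$ has positive measure in $\ZZ_{S'}^\times$.

The permitted values of $\rho$ form a compact set. Hence there are $\gamma_1>0$ and finitely many models $F\times F'$ such that, for each $\rho$, one of them makes
\[\{t\in\ZZ_{S\cup S'}^\times:\ st\in F\times F',\ \rho/t\in G\}\]
have Haar measure at least $\gamma_1$. Let $m'$ be the level of that model, and put $L=m'm\Lambda_Z$. The displayed set meets at least $\gamma_1\varphi(L)$ reduced classes modulo $L$. By \eqref{SW}, the primes of $\cR$ in those classes have reciprocal sum at least $(\gamma_1/2-o(1))\log\log Y$.

Each such prime satisfies $sp\in(F\times F')^{(Z)}$, and lies in $\cP(s,\rho)$ unless $sp\notin A$. By \eqref{logsum}, the exceptions have reciprocal sum $O_s(1+Z^{-\eta}\log Y)=O_s(1)$.
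\end{proof}

To make the constant uniform, we use the fact that $(sp+1)_S$ is usually small, however large $s$ may be.

\begin{proof}[Proof of Proposition 2]
Put $\gamma_0=\mu^\times(G)>0$, and choose $j$ with $\sum_{\ell\in S}2\ell^{-j}\le\gamma_0/2$. Let $\cS_0$ be the set of divisors of $s_0=\prod_{\ell\in S}\ell^j$. By Lemma 10 it is ample, with constant $\gamma'$ say.

Now let $s\le Z$ be any $S$-smooth integer, and let $s\rho\not\equiv2\pmod3$. The condition $\ell^j\mid st+1$ has $\mu^\times$-measure at most $2\ell^{-j}$. So the set of units $t$ with
\[\rho/t\in G,\qquad \ell^j\nmid st+1\quad(\ell\in S)\]
has measure at least $\gamma_0/2$. By \eqref{SW}, the primes $p\in\cR$ congruent to such a $t$ modulo $s_0m\Lambda_Z$ have reciprocal sum at least $(\gamma_0/4-o(1))\log\log Y$. For each of them, $sp$ is admissible and $(sp+1)_S\in\cS_0$. So either $p\in\cP(s,\rho)$ or $sp\in\cM_{\cS_0}$.

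Cover $\cR$ by the intervals $(Y_i,Y_i^2]$, where $Y_i=\exp(2^i\sqrt{\log Y})$ and $i\ge0$. Note that $s\le(\log Y_i)^{2C}$. Apply Lemma 9 to $\cS_0$ at the scale $Y_i$, with $k=1$, $c_1=s$ and $B=2C+1$. Partial summation gives
\[
\sum_{\substack{Y_i<p\le Y_i^2\\ sp\in\cM_{\cS_0}}}\frac1p\ll_C(\log Y_i)^{-\gamma'}+s(\log Y_i)^{-2C-1}\ll_C(\log Y_i)^{-\gamma'}.
\]
The sum over $i$ is $O_C(1)$. Thus the set of all $S$-smooth integers is ample with constant $\gamma_0/5$, and Lemma 9 finishes the proof.
\end{proof}

\section{Proof of Theorems 1 and 2}

Fix $\gamma$ from Proposition 2, fix an integer $k\ge3/\gamma$, and take $B=3$. We will use Rankin's bound
\begin{equation}\label{rankin}
\sum_{\substack{K>V\\P^+(K)\le z}}\frac1K\ll(\log z)\exp\Big(-\frac{\log V}{\log z}\Big)\qquad(z\ge10),
\end{equation}
which follows by inserting the weight $(K/V)^{1/\log z}$ and taking the Euler product.

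Integers with few prime factors are rare, so one factorisation will suffice for them. For the others we use many factorisations at once. Accordingly, put $k(r)=1$ if $\omega(r)\le8k$, and $k(r)=k$ otherwise.

\begin{lem}
Let $K=rQ$ with $Q>3$ prime, and suppose that $\cD_j(K)\ne\emptyset$. Then there is a list of $2k(r)-1$ distinct divisors $r_i$ of $r$ with $r_iQ\in\cD_j(K)$. The list can be chosen to depend only on $r$, $j$ and $Q\bmod3$.
\end{lem}

\begin{proof}[Proof of Lemma 11]
The hypothesis implies that $jK\not\equiv2\pmod3$. If $Q\equiv2\pmod3$, we may therefore take $r_1=1$. If $Q\equiv1\pmod3$, take $a\in\cD_j(K)$. Then $r_1=a/Q$ works when $Q\mid a$, and $r_1=a$ works otherwise.

If $\omega(r)>8k$, then $r$ has $4k$ prime factors in one non-zero class modulo $3$. Some $2k$ of them divide the same one of $r_1$ and $r/r_1$. Moving the first of these, together with any other, to the opposite factor changes no residue modulo $3$. This gives enough further divisors. Finally, the condition $r_iQ\in\cD_j(K)$ depends on $Q$ only through its class modulo $3$.
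\end{proof}

\begin{defn}[Poor]
Fix the lists in Lemma 11. Let $K=rQ$, where $Q=P^+(K)>3$. We call $K$ \emph{$j$-poor} if $\cD_j(K)\neq\emptyset$ and at least $k(r)$ of the numbers $r_iQ$ lie in $\cM$.
\end{defn}

In particular, every $K\in\cK_j$ with $P^+(K)>3$ is $j$-poor.

\begin{lem}
For large $z$, the sum of $1/K$ over $j$-poor $K$ with $P^+(K)>z$ is $O((\log z)^{-\gamma/2})$.
\end{lem}

\begin{proof}[Proof of Lemma 12]
First consider $Y<Q\le Y^2$. By \eqref{rankin}, the terms with $K>X$ contribute $O(Y^{-1/2}\log Y)$. Those with a divisor in $\cN_Y$ contribute $O((\log Y)^{-2})$.

For the rest, fix $r$, the class of $Q$ modulo $3$, and one of the $O(1)$ choices of $k(r)$ members of the list. Proposition 2 and partial summation give $\sum1/Q\ll(\log Y)^{-\gamma k(r)}$. The sum of $1/r$ over $P^+(r)\le Y^2$ is $O(\log Y)$, and the part with $\omega(r)\le8k$ is $O((\log\log Y)^{8k})$. The total is therefore
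\[\ll(\log Y)^{-\gamma}(\log\log Y)^{8k}+(\log Y)^{1-\gamma k}+(\log Y)^{-2}\ll(\log Y)^{-\gamma/2}.\]
Now sum over $Y=z^{2^i}$, $i\ge0$.
\end{proof}

The integers with bounded prime factors have a convergent reciprocal sum. So the lemma shows that $\kappa_2<\infty$, while $\kappa_2>0$ because $11\in\cK_2$.

\begin{proof}[Proof of Theorem 1]
Put $\delta=\gamma^2/9$, and call a quantity \emph{negligible} if it is $O(x/(\log x)^{1+\delta})$. There are $\frac23x+O(1)$ admissible integers up to $x$. We count those in $\cM$ according to whether $M=n+1$ splits.

Let $\beta(x)$ count the integers up to $x$ whose prime factors are all $1$ modulo $3$. The values of $M$ which do not split contribute $\beta(x)+\beta(x/3)+O(1)$. The Dirichlet series $\Phi$ of the integers counted by $\beta$ satisfies
\[\Phi(s)^2=\zeta(s)L(s,\chi)(1-3^{-s})\prod_{p\equiv2\ (3)}(1-p^{-2s}),\]
where $\chi$ is the non-principal character modulo $3$, and $L(1,\chi)=\pi/(3\sqrt3)$. The Selberg--Delange theorem \cite[Chapter II.5]{Ten} gives
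\[
\beta(x)=\Big(\frac2{9\sqrt3}\prod_{p\equiv2\ (3)}(1-p^{-2})\Big)^{1/2}\frac{x}{\sqrt{\log x}}+O\Big(\frac x{(\log x)^{3/2}}\Big).
\]
So this contribution is $\kappa_1x/\sqrt{\log x}$, up to a negligible error.

It remains to count the $M\le x$ which split and satisfy $M-1\notin A$. Put
\[
Y=\exp\frac{\log x}{(\log\log x)^2},\qquad V=\exp\big((\log x)^{\gamma/2}\big),\qquad z=\exp\big((\log x)^{\gamma/4}\big),
\]
so that $z<V<Y<x<X$. Three kinds of $M$ are negligible in number: squares, those with $P^+(M)\le Y$ (by \eqref{rankin}), and those with a divisor in $\cN_Y$. We discard them whenever convenient. Write $M=KP$, where $P=P^+(M)>Y$ and $P\equiv j\pmod3$. Then $\cD_j(K)\ne\emptyset$, and there are three cases.

\medskip\noindent\emph{Case 1: $K\le V$ and $K\in\cK_j$.}
Here every prime $P\equiv j\pmod3$ in $(Y,x/K]$ gives an integer $M$ of the kind being counted. By the prime number theorem modulo $3$, the number of such $M$ is
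\[
\frac{x}{2\log x}\big(1+O((\log x)^{-1/2})\big)\sum_{j=1}^2\sum_{\substack{K\in\cK_j\\K\le V}}\frac1K.
\]
To complete the inner sum, use \eqref{rankin} when $P^+(K)\le z$, and Lemma 12 otherwise. The terms with $K>V$ add $O((\log x)^{-\gamma^2/8})$. So this case gives $\kappa_2x/\log x$, up to a negligible error.

\medskip\noindent\emph{Case 2: $K\le V$ and $K\notin\cK_j$.}
For each $K$ and $j$, fix $a\in\cD_j(K)\cap A$. The cofactor $(K/a)P$ is admissible and differs from $a$. Since $M-1\notin A$, it lies in $\cM\setminus\cN_Y$. By Proposition 2 with a single multiplier, the number of such $M$ is
\[\ll\sum_{K\le V}\frac{x}{K(\log Y)^{1+\gamma}}\ll\frac{x(\log\log x)^4}{(\log x)^{1+\gamma/2}},\]
which is negligible.

\medskip\noindent\emph{Case 3: $K>V$.}
By \eqref{rankin}, we may assume that $K=rQ$ with $Q=P^+(K)>z$. Each $K$ allows $O(x/(K\log Y))$ primes $P$. So, by Lemma 12, the $j$-poor values of $K$ contribute
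\[\ll\frac{x(\log\log x)^2}{(\log x)^{1+\gamma^2/8}},\]
which is negligible.

If $K$ is not $j$-poor, then at least $k(r)$ of the $2k(r)-1$ numbers $r_iQ$ lie in $A$. Their cofactors $(r/r_i)P$ are admissible, and $M$ is not a square. So all these cofactors lie in $\cM\setminus\cN_Y$. By Proposition 2, there are $O\big(x/(K(\log Y)^{1+\gamma k(r)})\big)$ such primes $P$. Summing over $K\le x$, and separating the terms with $\omega(r)\le8k$, gives
\[\ll\frac{x(\log\log x)^{8k+1}}{(\log Y)^{1+\gamma}}+\frac{x\log x}{(\log Y)^{1+\gamma k}}.\]
This too is negligible, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Every $n>3$ in $A$ has a factorisation of the kind described in the first statement. Conversely, suppose that $n\notin A$ has one. Then $M=n+1$ splits, and it does not belong to Case 1 above. We have shown that the number of such $M\le x$ is negligible.

For the second statement, apply Proposition 2 with $Y=\sqrt x$, $T=x$ and the single multiplier $c_1=1$. Since $|\cN_Y\cap[1,x]|\ll x/(\log x)^3$, the set $\cM$ contains $O(x/(\log x)^{1+\gamma})$ primes up to $x$.
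\end{proof}

\begin{rem}
The exponent $\delta$ depends on the measure of the model $G$, and we have made no attempt to compute it. We do not know a closed form for $\kappa_2$, although membership of any given $K$ in $\cK_j$ is decided by a finite calculation.
\end{rem}

\end{document}
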